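# Non-Abelian recurrence of modulational instability in spinor Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, with error bounds, the periodic Cauchy problem for a generically perturbed plane wave in the integrable model of the $F=1$ condensate. The number of unstable modes is arbitrary. Over any fixed number of instability cycles, a perturbation of size $\epsilon$ produces a sequence of explicit matrix breathers, up to an error $O(\epsilon\ln(1/\epsilon))$. Their parameters obey a stationary non-Abelian Toda equation in which the mean spin enters at leading order. We also prove that every perturbation stays within $O(\sqrt\epsilon)$ of the homoclinic set for all time. The exponent $1/2$ is sharp, and the bound improves to $O(\epsilon)$ when the mean spin vanishes.

## I. Introduction

An optically trapped condensate of $F=1$ atoms has three coupled components, and its uniform states can undergo modulational instability (MI) [1]. For one ratio of the scattering lengths the mean-field equations become the integrable matrix nonlinear Schrödinger (NLS) equation [2]. In that case MI can be followed beyond its linear stage.

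Doktorov, Rothos and Kivshar [3] did this for a periodic condensate with one unstable mode (see also [4]). Using a rank 2 projector, they constructed a homoclinic solution: the modulation grows, saturates and dies out, and the plane wave returns with a new phase. Later work classified breathers and rogue waves of the matrix equation [5,6] and studied homoclinic orbits of the vector equation [7]. All these results concern special solutions. A generic perturbation does not lie on a homoclinic orbit, and its evolution does not end after one burst.

For the scalar NLS equation the generic evolution was found by Grinevich and Santini [8,9]. Their finite-gap asymptotics gives a sequence of Akhmediev breathers whose times and positions are elementary functions of the initial data. This theory has been extended to other one-component models [10], and recurrence in the vector equation has been studied numerically [11]. We know of no recurrence law for the matrix equation, where two new difficulties arise. The Floquet multipliers of the background are degenerate for every value of the spectral parameter. Also, the mean of the perturbation cannot be removed by scaling, because it carries spin.

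This paper has two aims. The first is to derive and prove the recurrence law. We show that the matrix amplitudes of successive breathers satisfy
$$A_{m+1}=A_mA_{m-1}^{-1}A_m+HA_mH-A_mHA_m^{-1}HA_m ,$$
where the traceless part of $H$ is the rescaled mean spin. The homoclinic orbit of [3] describes the first cycle of this process, and the scalar law is its commutative case. The second aim is a sharp bound, valid for all time, on the distance from an arbitrary perturbed solution to the homoclinic solutions.

We use the dressing method [12]. The passage from one cycle to the next adapts the Schlesinger transformations used for the "birth of a cut" in random matrix theory [13]. The link between double points and homoclinic orbits goes back to [14].

Section II introduces the model. Section III prepares the tools, Sec. IV contains the two theorems, and Sec. V concludes.

## II. Model

The integrable condensate obeys $iQ_t+Q_{xx}+2QQ^\dagger Q=0$ with
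$$Q=\begin{pmatrix}\phi_+&\phi_0\\ \phi_0&\phi_-\end{pmatrix}.$$
The trace of $QQ^\dagger$ is the particle density, and its traceless part is the spin density. We allow symmetric matrices of any size $n$. The plane waves of [3] have $QQ^\dagger\propto I$. Scaling their amplitude to one and putting $Q=e^{2it}q$, we obtain
$$iq_t+q_{xx}+2(qq^\dagger-I)q=0,\qquad q=q^T. \tag{2.1}$$

All solutions below are smooth and $L$-periodic, with $L>\pi$ and $L/\pi\notin\mathbb Z$. They are global by conservation of mass and energy, and the flow $\mathcal N_t$ is smooth on the Sobolev space $H^1$. The plane waves form the set $\mathcal M$ of constant symmetric unitary matrices. This is the orbit of $I$ under the symmetry $q\mapsto WqW^T$, $W\in U(n)$. We write $|\cdot|$ for the Frobenius norm and $\|\cdot\|$ for $L^2$ norms.

With $\sigma=\mathrm{diag}(I,-I)$, the Lax pair is
$$U=-i\lambda\sigma+\hat q,\quad \hat q=\begin{pmatrix}0&q\\-q^\dagger&0\end{pmatrix},\quad V=2\lambda U+i\begin{pmatrix}qq^\dagger-I&q_x\\ q_x^\dagger&I-q^\dagger q\end{pmatrix}.$$
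Let $\Psi_x=U\Psi$ and $\Psi(0)=I$. The transfer matrix $T=\Psi(x+L)\Psi(x)^{-1}$ satisfies
$$T_x=[U,T],\qquad T_t=[V,T],\qquad T(\bar\lambda)^\dagger=T(\lambda)^{-1}.$$
We take $x=0$ unless stated otherwise. Since $q=q^T$, the matrices $U,V$ lie in the Lie algebra $\mathfrak{sp}$ of the form $\omega(u,w)=u_1^Tw_2-u_2^Tw_1$, and $T$ is symplectic.

For $q=I$ put $\lambda=i\sin\psi$ and $p=\cos\psi$, so that $p^2=\lambda^2+1$. Then $V=2\lambda U_0$ and
$$U_0=ipR\sigma R^{-1},\qquad R=\begin{pmatrix}e^{-i\psi/2}I&ie^{i\psi/2}I\\ ie^{i\psi/2}I&e^{-i\psi/2}I\end{pmatrix}.$$
The transfer matrix is $T_0=\cos pL+s(\lambda)U_0$, where $s=\sin(pL)/p$. The double points are the zeros of $s$, at $p=p_j=\pi j/L$. They are real except for $\pm\lambda_j$ with $1\le j\le N=\lfloor L/\pi\rfloor$, where
$$p_j=\cos\psi_j,\quad \eta_j=\sin\psi_j,\quad \lambda_j=i\eta_j,\quad \gamma_j=4p_j\eta_j,\quad 0<\psi_j<\tfrac\pi2 .$$
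Here $\gamma_j$ is the growth rate of the $j$th mode.

Now let $q=I+\epsilon v$ with $v=\sum_k v_ke^{2ip_kx}$. Variation of constants gives
$$R^{-1}TR=e^{ipL\sigma}\Big[I+\frac{\epsilon}{2p}\int_0^L\begin{pmatrix}i(v+v^\dagger)&e^{-2ipx}(e^{-i\psi}v-e^{i\psi}v^\dagger)\\ e^{2ipx}(e^{i\psi}v-e^{-i\psi}v^\dagger)&-i(v+v^\dagger)\end{pmatrix}dx\Big]+O(\epsilon^2). \tag{2.2}$$
We call the following matrices the *data* of $v$:
$$H=v_0+v_0^\dagger,\qquad A_j=e^{i\psi_j}v_{-j}-e^{-i\psi_j}v_j^\dagger,\qquad B_j=e^{-i\psi_j}v_j-e^{i\psi_j}v_{-j}^\dagger. \tag{2.3}$$
The matrix $H$ is real symmetric. The pair $(v_j,v_{-j})$ corresponds bijectively to the pair of complex symmetric matrices $(A_j,B_j)$.

Near $\lambda_j$ we use the coordinate $b_j$ and the scale $\delta_j$,
$$b_j=\frac{\sin(\psi-\psi_j)}{\sin(\psi+\psi_j)},\qquad \delta_j=\frac{2\epsilon}{\gamma_j^2}.$$
For $b_j=\delta_j\xi$ with $\xi$ bounded, $p-p_j=-\epsilon\xi/(4p_j)+O(\epsilon^2)$. Hence
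$$(-1)^jR^{-1}TR=I+\frac{iL\epsilon}{2p_j}\begin{pmatrix}H-\xi/2&-iB_j\\-iA_j&\xi/2-H\end{pmatrix}+O(\epsilon^2). \tag{2.4}$$
At the base point $x$, the matrices $A_j,B_j$ are replaced by $A_je^{-2ip_jx}$ and $B_je^{2ip_jx}$.

Finally, define
$$F=\tfrac12(T+T^{-1})-\cos pL,\qquad S=\tfrac1{2i}(T-T^{-1}).$$
The off-diagonal blocks of (2.2) cancel in $F$, leaving
$$F=-\tfrac12\epsilon Ls(\lambda)\,\mathrm{diag}(H,H)+O(\epsilon^2). \tag{2.5}$$

## III. Method

### Dressing

For $\Gamma=I+\Gamma_1/\lambda+\dots$, the constant term of $\Gamma U\Gamma^{-1}$ at infinity has upper right block $q+2i(\Gamma_1)_{12}$. This is the dressed potential.

An *elementary factor* at $\lambda_j$ is $I-P+\frac{\lambda-\lambda_j}{\lambda+\lambda_j}P$, with $P$ an orthogonal projector. We recall the standard construction [12]. Let $\mathcal V_1,\dots,\mathcal V_N$ be $n$-dimensional subspaces of $\mathbb C^{2n}$, and let the columns of $\Phi_j$ be a basis of $\mathcal V_j$. There is a unique product $D$ of elementary factors, one at each $\lambda_j$, with $\ker D(\lambda_j)=\mathcal V_j$. It does not depend on the order chosen for the points, and it equals
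$$D=I-i\sum_{j,l}\frac{\Phi_j(G^{-1})_{jl}\Phi_l^\dagger}{\lambda+\lambda_l},\qquad G_{lj}=\frac{\Phi_l^\dagger\Phi_j}{\eta_l+\eta_j}.$$
The block matrix $G$ is positive definite. Dressing $q=I$ gives
$$h=I+2\sum_{j,l}\big[\Phi_j(G^{-1})_{jl}\Phi_l^\dagger\big]_{12}. \tag{3.1}$$
This is a smooth, hence Lipschitz, function on a compact product of Grassmannians.

If $\mathcal V_j=e^{(x+2\lambda_jt)U_0(\lambda_j)}\mathcal V_j^0$, then $h$ is an $L$-periodic solution with transfer matrix $DT_0D^{-1}$. If the $\mathcal V_j^0$ are Lagrangian, $D$ is symplectic up to a scalar and $h=h^T$. Let $\mathcal H$ be the compact set of all $WhW^T$ obtained from Lagrangian subspaces.

Every solution in $\mathcal H$ is homoclinic to $\mathcal M$. Indeed, as $t\to\pm\infty$ each $\mathcal V_j$ tends to a $U_0(\lambda_j)$-invariant subspace. The limiting $D$ is constant in $x$, so the limiting $U$ is conjugate to $U_0$. Its square is $-p^2$, so the limit of $h$ is unitary.

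We write $h[Z_1,\dots,Z_N]$ for (3.1) with $\Phi_j=R(\psi_j)\binom{I}{Z_j}$. Solutions correspond to $Z_j\propto e^{\gamma_jt-2ip_jx}$. For one mode,
$$h[Z]=I+2\eta\,(e^{-i\psi/2}+ie^{i\psi/2}Z)\,\big[I+Z^\dagger Z-\eta(Z+Z^\dagger)\big]^{-1}(e^{i\psi/2}Z^\dagger-ie^{-i\psi/2}),$$
with $\psi=\psi_1$ and $\eta=\eta_1$. This is the Akhmediev breather for $n=1$, and the rank 2 dressing of [3] for $n=2$.

### Separating the unstable motion

Fix small contours $\Sigma_j=\{|b_j|=r\}$. Consider potentials whose transfer matrix, for $\lambda$ near $\Sigma_j$, has $n$ eigenvalues in each of two small discs centered at $e^{\pm ipL}$. This class contains a neighborhood of $\mathcal M$ and is defined by the spectrum alone. Let $\Pi_\pm(x,\lambda)$ be the corresponding spectral projectors.

For $\tau\in\mathbb R^N$ set
$$J=e^{-\tau_j/2}\Pi_++e^{\tau_j/2}\Pi_-\ \text{ on }\Sigma_j,\qquad J(\lambda)=[J(\bar\lambda)^\dagger]^{-1}\ \text{ on }\bar\Sigma_j .$$
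We seek $\Gamma$, analytic off these contours, with $\Gamma_{\rm in}=\Gamma_{\rm out}J$ and $\Gamma(\infty)=I$. Define $\mathcal F_\tau q=q+2i(\Gamma_1)_{12}$. Put $\gamma=(\gamma_1,\dots,\gamma_N)$ and $\theta=\epsilon\ln(1/\epsilon)$.

**Lemma 1.** (a) *The maps $\mathcal F_\tau$ are well defined and form a group. They commute with $\mathcal N_t$ and with $q\mapsto WqW^T$, and they act by $T\mapsto\Gamma T\Gamma^{-1}$.*

(b) *Let $\mathcal C_t=\mathcal F_{-t\gamma}\mathcal N_t$. For fixed $v$, small $\epsilon$ and $t=O(\ln(1/\epsilon))$,*
$$\mathcal C_t(I+\epsilon v)=W(I+\epsilon\tilde v)W^T .$$
*Here $W=I+O(\theta)$ is unitary, $\tilde v$ is bounded in $H^1$, and the data of $\tilde v$ differ from those of $v$ by $O(\theta)$.*

*Proof.* (a) Since $\det J=1$, the Riemann–Hilbert problem is Fredholm of index zero [15]. For a solution vanishing at infinity, $\Gamma(\lambda)\Gamma(\bar\lambda)^\dagger$ has no jump and is therefore zero. Taking $\lambda$ real gives $\Gamma=0$. Thus the problem has a unique solution.

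The ranges of $\Pi_\pm$ are Lagrangian, so $J$ is symplectic. By uniqueness $\Gamma$ is symplectic, periodic in $x$, and unitary for real $\lambda$. We have $J_x=[U,J]$ and $J_t=[V,J]$. The dressing theorem [12] then shows that $\mathcal F_\tau$ maps solutions of (2.1) to solutions, with new transfer matrix $\Gamma T\Gamma^{-1}$.

The new projectors are $\Gamma\Pi_\pm\Gamma^{-1}$. The matrices $\Gamma$ of two successive dressings therefore multiply to the solution with jump $J_{\tau'}J_\tau=J_{\tau+\tau'}$. The symmetry acts on all objects by a constant conjugation.

(b) For bounded $\tau$, the map $\mathcal F_\tau$ is smooth near $I$ in $H^1$, because $J$ depends smoothly on $q$ and $\Gamma$ on $J$. At $q=I$ we have $\Gamma_{\rm out}=I$, and $\Gamma_{\rm in}=Re^{-\tau_j\sigma/2}R^{-1}$ inside $\Sigma_j$. So $I$ is fixed.

In the frame $R$, the first variation of $J$ consists of multiples of the off-diagonal blocks of (2.2), divided by $\sin pL$. Its residue at $\lambda_j$ is linear in $A_je^{-2ip_jx}$ and $B_je^{2ip_jx}$. The first variation of $\Gamma_{\rm out}$ is determined by these residues and their adjoints. Hence the derivative of $\mathcal F_\tau$ at $I$ changes only the harmonics $1\le|k|\le N$.

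Conjugating (2.4) at $\xi=0$ by $\Gamma_{\rm in}$ shows that this change is
$$(A_j,B_j)\mapsto(e^{\tau_j}A_j,\,e^{-\tau_j}B_j).$$
The linearization of $\mathcal N_t$ acts on these harmonics in the same way, with $\tau=t\gamma$. It sends $v_0$ to $v_0+2itH$. On the harmonics $|k|>N$ it conserves $\|v_x\|^2-\|v+v^\dagger\|^2$, which there is equivalent to the squared $H^1$ norm.

By the implicit function theorem, each potential near $I$ has the form $e^{i\varphi}(I+u)e^{i\varphi}$, with $\varphi$ constant real symmetric and $\mathrm{Im}\,u_0=0$. For $|t'|\le1$ we obtain, in $H^1$ norms,
$$\mathcal C_{t'}(I+u)=e^{i\varphi'}\big(I+\mathcal L_{t'}u+O(|u|_{H^1}^2)\big)e^{i\varphi'},\qquad \varphi'=O(|u|_{H^1}).$$
The operator $\mathcal L_{t'}$ fixes the harmonics $|k|\le N$ and is an isometry of an equivalent norm. Write $\mathcal C_t=(\mathcal C_{t/k})^k$ with $k=\lceil|t|\rceil$, and iterate using the symmetry. The accumulated error in $u$ is $O(k\epsilon^2)$, and the accumulated rotation is $O(k\epsilon)$. ∎

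### A matrix continued fraction

For each $j$ define $A_{j,m}$ by
$$A_{j,m+1}=A_{j,m}A_{j,m-1}^{-1}A_{j,m}+HA_{j,m}H-A_{j,m}HA_{j,m}^{-1}HA_{j,m}. \tag{3.2}$$
The starting value is $A_{j,0}=A_j$, and $A_{j,-1}^{-1}$ stands for $B_j$, which need not be invertible. In the next lemma we drop the index $j$ from $A,B,b,\delta,\tau$.

**Lemma 2.** *Let $q=I+\epsilon\tilde v$ be as in Lemma 1(b), and let $A_0,\dots,A_m$ be invertible. Suppose that $\zeta=\delta^{2m+1}e^{\tau}$ lies in $[\delta,1/\delta]$. Then there is a matrix $\mathcal G$, holomorphic and invertible inside $\Sigma_j$, such that on $\Sigma_j$*
$$J\mathcal G=(I+O(\epsilon))\,R\,\mathrm{diag}(b^mI,\,b^{-m-1}I)\,K .$$
*Here*
$$K=\begin{pmatrix}I&0\\a&bI\end{pmatrix}\ \ (\zeta\le1),\qquad K=\begin{pmatrix}bI&a^{-1}\\0&I\end{pmatrix}\ \ (\zeta>1),$$
*and $a=-i\zeta e^{-2ip_jx}(A_m+O(\theta))$. The estimates are uniform in $x$ and $\zeta$.*

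*Proof.* Changing $x$ multiplies every $A_l$ by $e^{-2ip_jx}$, so we may take $x=0$.

*Triangular form of the jump.* We have $R^{-1}TR=e^{ipL\sigma}+O(\epsilon)$, and the two unperturbed eigenvalues differ by at least $c|b|$. Let $\kappa$ be a large constant. On the annulus $\kappa\delta\le|b|\le r$, the ranges of $\Pi_\pm$ in the frame $R$ are then spanned by $\binom IY$ and $\binom XI$. The matrices $X,Y$ are holomorphic and $O(\epsilon/|b|)$.

Write $\ell(w)=\begin{pmatrix}I&0\\w&I\end{pmatrix}$. Then
$$\begin{pmatrix}I&X\\Y&I\end{pmatrix}=\ell(Y)\begin{pmatrix}I&X\\0&I-YX\end{pmatrix}.$$
Since $\tau\ge0$, conjugation by $e^{-\tau\sigma/2}$ keeps the last factor within $O(\epsilon)$ of $I$ on $\Sigma_j$. Therefore
$$R^{-1}JR=(I+O(\epsilon))\,\ell(-e^\tau Y)\,e^{-\tau\sigma/2}. \tag{3.3}$$
The nonnegative Laurent powers of $Y$ can be absorbed into $\mathcal G$. It remains to treat $\ell(w_0)$, where $w_0$ is the part of $-e^\tau Y$ with negative powers of $b$.

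*The Riccati equation.* By (2.4), $Y(\delta\xi)=iy(\xi)+O(\theta)$ on $|\xi|=\kappa$. Here $y=y_{A,B}$ is the unique solution, analytic and vanishing at $\xi=\infty$, of
$$\xi y=A+Hy+yH+yBy. \tag{3.4}$$
Put $u=Ay^{-1}A=\xi A-HA-AH-y'$, which defines $y'=O(1/\xi)$. Multiplying (3.4) by $Ay^{-1}$ on the left and by $y^{-1}A$ on the right gives
$$\xi u=(u+AH)A^{-1}(u+HA)+ABA-AHA^{-1}HA .$$
Substituting for $u$, we find
$$\xi y'=A_1+Hy'+y'H+y'A^{-1}y' ,$$
with $A_1$ given by (3.2). Thus $y'=y_{A_1,A^{-1}}$.

*One step.* Say that $w$ has type $(\rho,A,B)$ if it is holomorphic for $|b|\ge\kappa\delta$, vanishes at infinity, and satisfies
$$w(\delta\xi)=\rho\,(y_{A,B}(\xi)+O(\theta))\quad\text{on }|\xi|=\kappa .$$
The constant $\kappa$ may be enlarged at each step. The function $w_0$ has type $(-ie^\tau,A,B)$.

For $w$ of type $(\rho,A,B)$, Cauchy's estimates show that the coefficient of $1/b$ is $a=\rho\delta(A+O(\theta))$. They also give $w=(a+O(|\rho|\delta^2))/b$ on $\Sigma_j$. If $A$ is invertible, define a constant $c$ and a function $w'$ vanishing at infinity by
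$$aw^{-1}a=ba-c-w' .$$
By the preceding computation, $w'$ has type $(\rho\delta^2,A_1,A^{-1})$. Direct multiplication gives
$$\ell(w)\begin{pmatrix}a^{-1}(ba-c)&a^{-1}\\-a&0\end{pmatrix}=\begin{pmatrix}w^{-1}a&a^{-1}\\0&wa^{-1}\end{pmatrix}\ell(w'). \tag{3.5}$$
The second factor on the left is a polynomial in $b$ with determinant one. On $\Sigma_j$ we have $w^{-1}a=bI+O(\epsilon)$ and $wa^{-1}=b^{-1}I+O(\epsilon)$.

*Iteration.* We obtain functions $w_l$ whose $1/b$ coefficients are
$$a_l=-ie^\tau\delta^{2l+1}(A_l+O(\theta)).$$
For $l<m$ we have $a_l^{-1}=O(\delta^2/\zeta)=O(\epsilon)$. So $m$ applications of (3.5) turn $\ell(w_0)$ into
$$(I+O(\epsilon))\,\mathrm{diag}(b^mI,b^{-m}I)\,\ell(w_m).$$
If $\zeta\le1$, then $w_m=a_m/b+O(\epsilon)$, which gives the first form of $K$. If $\zeta>1$, apply (3.5) once more and keep the entry $a_m^{-1}$. Since $w_{m+1}=O(\delta^2\zeta)=O(\epsilon)$ on $\Sigma_j$, we get the second form. In both cases $K$ and $K^{-1}$ are bounded on $\Sigma_j$. ∎

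### Tools for the bound at all times

Let $PW$ be the space of entire functions of exponential type at most $L$ that are square integrable on $\mathbb R$. Their values on compact sets are bounded by their norm. The function $\lambda s(\lambda)$ is of sine type $L$ and has simple, separated zeros. Levin's sampling theorem [16] therefore gives
$$\|f\|^2\asymp|f(0)|^2+\sum_{s(\lambda)=0}|f(\lambda)|^2,\qquad f\in PW. \tag{3.6}$$

**Lemma 3.** *We have $T-e^{-i\lambda L\sigma}\in PW$, and $\|T_q-T_{q'}\|\asymp\|q-q'\|$ on bounded subsets of $L^2$. For $\|v\|=1$ and $\epsilon\le1$, the remainder in (2.5) is $O(\epsilon^2)$ in $L^2(\mathbb R)$.*

*Proof.* Use the standard triangular representation
$$\Psi=e^{-i\lambda x\sigma}+\int_{-x}^xk(x,z)e^{-i\lambda z}dz .$$
The kernel satisfies $k_x+\sigma k_z=\hat qk$ and $(1\mp\sigma)k(x,\pm x)=\hat q(1\pm\sigma)/2$. Since $\hat q$ is skew-Hermitian, integration in $z$ gives $\partial_x\|k\|^2=|q|^2$ and
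$$\partial_x\|k-k'\|^2=|q-q'|^2+2\,\mathrm{Re}\,\langle k-k',(\hat q-\hat q')k'\rangle .$$
The last term is at most $\frac12|q-q'|^2+C\|k-k'\|^2$ in modulus. Gronwall's inequality and Plancherel's theorem give both bounds.

The remainder of the first-order expansion of $T$ is
$$\epsilon\int_0^L\Psi_0(L-x)\,\hat v\,(\Psi-\Psi_0)\,dx .$$
For real $\lambda$ the matrix $\Psi_0$ is unitary, and $\|\Psi-\Psi_0\|=O(\epsilon)$. This proves the last claim, since $T^{-1}=T^\dagger$ on $\mathbb R$. ∎

**Lemma 4.** *Let $K_0,K_1,K_2\in\mathfrak{sp}$ be bounded, let $\nu>0$ be small, and suppose*
$$K_0^2=O(\nu^2),\qquad K_0K_1+K_1K_0=O(\nu),\qquad K_1^2+K_0K_2+K_2K_0=I+O(\nu).$$
*Then the orthogonal projector $P$ onto some Lagrangian subspace $\mathcal V$ satisfies*
$$K_0P=O(\nu),\qquad (I-P)K_0=O(\nu),\qquad (I-P)K_1P=O(\nu).$$

*Proof.* Choose $\rho\in[\frac18,\frac14]$ so that the circles $|z\mp1|=\rho$ stay a fixed distance from the spectrum of $K_1$. Let $E_\pm$ be the spectral subspaces inside them, and $E_0$ the remaining one. The projectors $\pi_\pm,\pi_0$ are bounded. The spaces $E_\pm$ are isotropic and dual under $\omega$, and $E_0$ is $\omega$-orthogonal to both.

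Integrating $K_0(z-K_1)^{-1}=(z+K_1)^{-1}K_0+O(\nu)$ over the circles gives $K_0=\tilde K+O(\nu)$, where
$$\tilde K=\pi_+K_0\pi_-+\pi_-K_0\pi_++\pi_0K_0\pi_0\in\mathfrak{sp}.$$
The matrix $\tilde K^2$ is block diagonal. It differs from the diagonal part of $K_0^2$ only by products of two discarded blocks. Hence $\tilde K^2=O(\nu^2)$.

Let $\mathcal V_+$ be spanned by the left singular vectors of $\tilde K:E_-\to E_+$ with singular values above $\nu$. Then $\tilde K=O(\nu)$ on $\mathcal V_+$, and $\tilde K$ maps $E_-$ into $\mathcal V_+$ up to $O(\nu)$. Let $\mathcal V_-\subset E_-$ be the annihilator of $\mathcal V_+$. The identity $\omega(\tilde Ku,w)=-\omega(u,\tilde Kw)$ shows that $\tilde K=O(\nu)$ on $\mathcal V_-$.

On $E_0$, the operator $\Lambda=(I-K_1^2)^{-1}$ is bounded and commutes with $\tilde K$ up to $O(\nu)$. Put $g=\frac12(\Lambda K_2'+K_2'\Lambda)$ with $K_2'=\pi_0K_2\pi_0$. Then $g\in\mathfrak{sp}(E_0)$ and $\tilde Kg+g\tilde K=I+O(\nu)$. Hence $[\tilde K,g]=2\tilde Kg-I+O(\nu)$, and its square is $I+O(\nu)$.

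Let $\mathcal V_0$ be the spectral subspace of $[\tilde K,g]$ for the eigenvalues near $1$. It is Lagrangian in $E_0$, and its unit vectors satisfy $u=K_0gu+O(\nu)$. In particular $K_0=O(\nu)$ on $\mathcal V_0$.

The space $\mathcal V=\mathcal V_+\oplus\mathcal V_-\oplus\mathcal V_0$ is Lagrangian, and $K_0P=O(\nu)$. Duality gives $(I-P)K_0=O(\nu)$.

It remains to treat $K_1$. On $\mathcal V_0$ we have $K_1u=-K_0K_1gu+O(\nu)$, which lies within $O(\nu)$ of $\mathcal V$. By the third hypothesis, $K_1^2$ preserves $\mathcal V$ up to $O(\nu)$. On $E_\pm$, the matrix $K_1$ is a polynomial in $K_1^2$ of bounded degree and with bounded coefficients, by Hermite interpolation of $\pm\sqrt z$ near $z=1$. So $K_1$ also maps $\mathcal V_\pm$ into $\mathcal V$ up to $O(\nu)$. ∎

## IV. Results

### The recurrence law

For $t\ge0$ define the cycle numbers and the phase
$$m_j=\Big\lfloor\frac{\gamma_jt}{2\ln(1/\delta_j)}\Big\rfloor,\qquad \Theta=2\sum_j(2m_j+1)\psi_j,$$
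and the matrices
$$Z_j=-i\,\delta_j^{2m_j+1}e^{\gamma_jt-2ip_jx}A_{j,m_j}\prod_{l\ne j}\Big(\frac{\sin(\psi_j-\psi_l)}{\sin(\psi_j+\psi_l)}\Big)^{2m_l+1}. \tag{4.1}$$

**Theorem 1.** *Let $q$ solve (2.1) with $q(x,0)=I+\epsilon v(x)$. Fix $M$, and suppose that the matrices $A_{j,m}$ defined by (2.3) and (3.2) are invertible for $1\le j\le N$ and $0\le m\le M$. Then, for small $\epsilon$ and all $t\ge0$ with $\max_jm_j\le M$,*
$$\sup_x\big|q(x,t)-e^{i\Theta}h[Z_1,\dots,Z_N]\big|\le C\epsilon\ln(1/\epsilon).$$
*The constant $C$ depends only on $v$, $L$ and $M$.*

The hypothesis holds for all $M$ at once, for almost every choice of the data. Indeed, $\det A_{j,m}$ is a rational function of the data, and it equals one at $A_j=B_j=I$, $H=0$.

*Proof.* By Lemma 1, $q(t)=W\,\mathcal F_{t\gamma}(I+\epsilon\tilde v)\,W^T$ with $W=I+O(\theta)$. Lemma 2 applies on each $\Sigma_j$ with $m=m_j$, and provides $\mathcal G_j$, $K_j$ and $a_j$. We use them to build an approximate solution of the Riemann–Hilbert problem. Put
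$$E_l=\frac{p_l\lambda+\eta_lU_0}{\lambda+\lambda_l}=\frac{\sin(\psi+\psi_l)}{\sin\psi+\sin\psi_l}\,R\,\mathrm{diag}(I,b_lI)\,R^{-1}.$$
This rational matrix commutes with $U_0$, is unitary for real $\lambda$, and tends to $e^{-i\psi_l\sigma}$ at infinity.

Let $\beta_j=\prod_{l\neq j}b_l^{2m_l+1}$, which is holomorphic and nonzero near $\lambda_j$. Let $D$ be the dressing factor whose kernel at $\lambda_j$ is spanned by the columns of $R(\psi_j)\binom{I}{\beta_j(\lambda_j)a_j}$. Outside the contours set
$$\Gamma^0=e^{i\Theta\sigma/2}D\prod_l\Big(\frac{\lambda+\lambda_l}{\lambda-\lambda_l}\Big)^{m_l+1}E_l^{2m_l+1}.$$
Then $\Gamma^0(\infty)=I$, and $\Gamma^0$ is unitary for real $\lambda$. Both $\Gamma^0$ and its inverse are uniformly bounded on the contours.

On $\Sigma_j$, Lemma 2 gives $\Gamma^0J\mathcal G_j=(I+O(\epsilon))\,\Xi_j$, where
$$\Xi_j=f_j\,b_j^{-1}e^{i\Theta\sigma/2}D\,R\,\mathrm{diag}(I,\beta_jI)\,K_j .$$
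The scalar $f_j$ is holomorphic and nonzero inside $\Sigma_j$.

At $b_j=0$ the range of $K_j$ is the graph of $a_j$. By the choice of $D$, the pole of $\Xi_j$ therefore cancels. Both $\det D$ and $\det K_j$ vanish to order $n$ there, so $\Xi_j$ is also invertible.

Define $\Gamma^0=\Xi_j\mathcal G_j^{-1}$ inside $\Sigma_j$, and $\Gamma^0(\lambda)=[\Gamma^0(\bar\lambda)^\dagger]^{-1}$ inside $\bar\Sigma_j$. Then $\Gamma(\Gamma^0)^{-1}$ has jump $I+O(\epsilon)$ on fixed contours. Solving its singular integral equation by a Neumann series gives $\Gamma_1=\Gamma_1^0+O(\epsilon)$.

Near infinity,
$$\Gamma^0U_0(\Gamma^0)^{-1}=e^{i\Theta\sigma/2}DU_0D^{-1}e^{-i\Theta\sigma/2}.$$
Comparing constant terms, we find $I+2i(\Gamma_1^0)_{12}=e^{i\Theta}h$, where $h$ is the potential (3.1) of $D$.

Finally, $\beta_j(\lambda_j)a_j=(I+O(\theta))Z_j$. The graphs of these two matrices are $O(\theta)$ apart in the Grassmannian, however large $Z_j$ is. Since (3.1) is Lipschitz, the theorem follows. ∎

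Equation (3.2) says that $g_m(z)=e^{zH}A_{j,m}e^{zH}$ solves the non-Abelian Toda lattice [17],
$$\partial_z(g_m^{-1}\partial_zg_m)=g_m^{-1}g_{m+1}-g_{m-1}^{-1}g_m .$$
It is unchanged by $H\to H+cI$. The mean of $qq^\dagger$ is $I+\epsilon H+O(\epsilon^2)$, so only the mean spin affects the recursion. We give three consequences for one unstable mode, dropping the index $j$.

*The scalar case.* For $n=1$ we get $A_m=(AB)^mA$. The bursts are separated by the time $\gamma^{-1}\ln[\gamma^4/(4\epsilon^2|AB|)]$ and shifted by $\arg(AB)/(2p_1)$. Each adds $4\psi_1$ to the phase. These are the formulas of [8].

*Two recurrence periods.* Let $n=2$ and $H=0$, so that again $A_m=(AB)^mA$. Suppose the eigenvalues of $AB$ satisfy $|\mu_1|>|\mu_2|>0$. The singular values of $A_m$ are then comparable to $|\mu_1|^m$ and $|\mu_2|^m$.

A burst occurs when a singular value of $Z$ passes through one. The rank 2 breather therefore splits into two bursts, separated by the time $m\gamma^{-1}\ln|\mu_1/\mu_2|+O(1)$. They form two trains with mean periods $\gamma^{-1}\ln[\gamma^4/(4\epsilon^2|\mu_{1,2}|)]$.

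For large $m$, the condensate is close to a plane wave between the two bursts. This wave need not be a phase multiple of the initial one. For diagonal $A,B$, for example, it is proportional to $\mathrm{diag}(e^{4i\psi_1},1)$ or $\mathrm{diag}(1,e^{4i\psi_1})$.

*Recurrence caused by spin.* If $B=0$ and $H=0$, then $A_1=0$. A mean spin of order $\epsilon$ changes this. For example,
$$B=0,\quad H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad A=\begin{pmatrix}2&1\\1&1\end{pmatrix}\quad\text{give}\quad A_1=-\begin{pmatrix}8&8\\8&4\end{pmatrix}.$$
This matrix is invertible. By Theorem 1, a second rank 2 burst appears at $t=3\gamma^{-1}\ln(1/\epsilon)+O(1)$, although the initial perturbation has no decaying component.

### The bound for all time

Let $d$ denote distance in $L^2$, and define the conserved quantity
$$\varkappa=\Big|\frac1L\int_0^Lqq^\dagger dx-I\Big| .$$
When the background amplitude is normalized by the mean density, $\varkappa$ measures the mean spin.

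**Theorem 2.** (a) *Every solution with $\epsilon=d(q(0),\mathcal M)\le1$ satisfies*
$$\sup_{t\in\mathbb R}d(q(t),\mathcal H)\le C(\epsilon+\sqrt\varkappa)\le C'\sqrt\epsilon ,$$
*with constants depending only on $n$ and $L$.*

(b) *For $n=2$ and $\pi<L<2\pi$ the exponent is sharp. For every small $\epsilon$ there is a solution with $d(q(0),\mathcal M)\le C\epsilon$ and $d(q(t),\mathcal H)\ge c\sqrt\epsilon$ at some time $t$.*

*Proof of (a).* For real $\lambda$, time evolution conjugates $T$ by a unitary matrix. Hence $\|F\|$ is conserved, and so is the sum $\sum'|S(\lambda)|^2$ over the real double points.

By symmetry, assume that the plane wave nearest to $q(0)$ is $I$. Lemma 3, (2.5) and (3.6) then give, for all time,
$$\|F\|\le\nu^2,\qquad {\sum}'|S(\lambda)|^2\le\nu^2,\qquad \nu=C(\epsilon+\sqrt\varkappa).$$
Since $\|q\|$ is conserved, we may assume that $\nu$ is small. The case $\nu=0$ is trivial.

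Fix $t$. We have $F\in PW$ and $S^2=I-(\cos pL+F)^2$. So on compact subsets of $\mathbb C$,
$$S^2=\sin^2pL+O(\nu^2). \tag{4.2}$$

Near $\lambda_1$ expand $S=K_0+K_1z+K_2z^2+\dots$ in the coordinate $z=\sin pL$. By (4.2), Lemma 4 applies. Let $D^{(1)}$ be the elementary factor with the resulting projector $P$.

The residue and constant term of $D^{(1)}S(D^{(1)})^{-1}$ at $\lambda_1$ involve only the blocks
$$PK_0P,\quad (I-P)K_0P,\quad (I-P)K_0(I-P),\quad (I-P)K_1P .$$
All of these are $O(\nu)$. By reflection the same estimate holds at $-\lambda_1$. Near the other complex double points, the conjugated matrix is still holomorphic, lies in $\mathfrak{sp}$, and obeys (4.2). We repeat the step at $\lambda_2,\dots,\lambda_N$ and call the product of the factors $D$.

Let $\tilde S$ be $DSD^{-1}$ minus its polar parts, which have norm $O(\nu)$ in $L^2(\mathbb R)$. Then $\tilde S$ is entire, lies in $\mathfrak{sp}$, and is Hermitian on $\mathbb R$. Its values at all the zeros of $s$ have $\ell^2$ norm $O(\nu)$.

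Put $S_*=\tilde S(0)/s(0)$. The function $\tilde S-s(\lambda)(S_*-\lambda\sigma)$ belongs to $PW$ and vanishes at $0$. By (3.6), its norm is $O(\nu)$. Inserting this in (4.2) near $\lambda=0$ gives
$$\sigma S_*+S_*\sigma=O(\nu),\qquad S_*^2=I+O(\nu).$$
The upper right block of $S_*$ is thus symmetric and nearly unitary. Its polar decomposition gives $q_*\in\mathcal M$ with $S_*=-i\hat q_*+O(\nu)$.

The transfer matrix of $q_*$ is $T_*=\cos pL+s(\lambda)(\hat q_*-i\lambda\sigma)$. Since $D$ is unitary on $\mathbb R$, we conclude that
$$\|T-D^{-1}T_*D\|\le C\nu .$$
Up to a scalar, $D^{-1}$ is a product of elementary factors whose projectors $I-P$ have Lagrangian ranges. Hence $D^{-1}T_*D$ is the transfer matrix of some $h\in\mathcal H$. Lemma 3 gives $\|q(t)-h\|\le C\nu$. The second inequality follows from $\varkappa\le C\epsilon$.

*Proof of (b).* Choose $v$ with
$$A=\mathrm{diag}(1,0),\qquad B=0,\qquad H=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
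Define $t$ by $e^{\gamma t}=\delta^{-3/2}$, and take $q(0)=\mathcal C_{-t}(I+\epsilon v)$. By Lemma 1, $d(q(0),\mathcal M)=O(\epsilon)$ and $q(t)=\mathcal F_{t\gamma}(I+\epsilon v)$.

The data are now exact, so the proof of Lemma 2 gives, at $x=0$ and on $\Sigma_1$,
$$w_0=-i\delta^{-1/2}A/b+O(\sqrt\epsilon).$$
Apply (3.5) in the coordinates $1,3$ of $\mathbb C^4$ only. This turns $\ell(w_0)$ into $(I+O(\sqrt\epsilon))\,\mathrm{diag}(b,1,b^{-1},1)$.

Let $\Gamma^0$ act as $\frac{\lambda+\lambda_1}{\lambda-\lambda_1}e^{2i\psi_1\sigma}E_1^2$ on the coordinates $1,3$, and as the identity on $2,4$. The argument of Theorem 1 gives $\Gamma_{\rm out}=(I+O(\sqrt\epsilon))\Gamma^0$. Moreover,
$$\Gamma^0R=\Omega R\Delta,\qquad \Delta=\mathrm{diag}(f/b,\,1,\,fb,\,1),$$
where $\Omega$ is constant and unitary, and $f$ is holomorphic and nonzero inside $\Sigma_1$.

Conjugating (2.2) and (2.5) by $\Gamma_{\rm out}$, we find on $\Sigma_1$ at time $t$
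$$S=\sin(pL)\,\Omega R\sigma(\Omega R)^{-1}+O(\sqrt\epsilon),$$
$$F=-\tfrac12\epsilon Ls\;\Omega R\,\Delta\,\mathrm{diag}(H,H)\,\Delta^{-1}(\Omega R)^{-1}+O(\epsilon^{3/2}).$$
The matrix $\Delta\,\mathrm{diag}(H,H)\Delta^{-1}$ has a simple pole at $\lambda_1$, where $s$ has a simple zero. Both leading terms are thus holomorphic, and the estimates extend to $\lambda_1$ by Cauchy's formula. Hence $|S(\lambda_1)|\le C\sqrt\epsilon$, while $|F(\lambda_1)|\asymp\epsilon$.

At $\lambda_1$ we have $S^2=2F-F^2$, so $|S(\lambda_1)^2|\ge c\epsilon$. Every $h\in\mathcal H$ has $F_h=0$, and therefore $S_h(\lambda_1)^2=0$. By Lemma 3, $|S(\lambda_1)-S_h(\lambda_1)|\le C\|q(t)-h\|$. With $d=d(q(t),\mathcal H)$ this gives
$$c\epsilon\le Cd(\sqrt\epsilon+d),$$
which forces $d\ge c'\sqrt\epsilon$. ∎

Part (a) also shows that the homoclinic family is complete. If a solution comes arbitrarily close to $\mathcal M$, we may start it at those times and conclude that it lies in $\mathcal H$. Thus the stable and unstable sets of $\mathcal M$ both equal $\mathcal H$.

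## V. Conclusions

The single cycle of growth and decay found in [3] is the first term of a recurrent process. For generic initial data this process is given by the explicit formulas (3.1), (3.2) and (4.1), with a proved error bound and for any number of unstable modes.

The spin degrees of freedom produce effects that the scalar equation lacks. One harmonic can carry two recurrence periods. A mean spin of order $\epsilon$ changes every burst after the first at leading order. It can also drive the solution a distance $\sqrt\epsilon$ from all homoclinic orbits, which is impossible when the mean spin is zero.

Theorem 1 covers any fixed number of cycles. Theorem 2 holds for all time and all small perturbations, but does not locate the solution along $\mathcal H$. An explicit law for a number of cycles growing with $1/\epsilon$ remains open. We have also not treated strongly magnetized backgrounds or nonintegrable coupling constants.
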